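# Exact Hopfield–Bogoliubov transformation for an exciton-photon condensate with arbitrarily strong exciton repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a planar microcavity in which photons are coupled to lattice excitons with a contact repulsion of arbitrary strength. The expansion parameter is the mass ratio $\alpha=m_{ph}/m_{ex}$. For any exciton trap and temperature, we derive coupled equations for the condensate and its linear response in which the excitons are treated exactly. We prove that, at a fixed symmetry-breaking source, their error is $O(\alpha\ln\alpha^{-1})$ in the thermodynamic limit. For a homogeneous system at zero temperature, we let the source vanish together with $\alpha$ and find the exact limit of the matrix Green's function. It has an undamped lower polariton branch, whose spectrum, sound velocity and transformation coefficients we obtain, together with the occupation numbers. The known four-term transformation is the one-mode approximation to this result. Its normalization condition fails at first order in the density.

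## I. Introduction

Exciton polaritons in planar microcavities have become a standard setting for the study of quantum fluids (see the reviews [1]). The energy and the photon content of their excitations can be seen in the emitted light. In an empty cavity this content is given by the Hopfield coefficients [2].

When a condensate is present, one usually keeps the part of the action that is quadratic in the fluctuations and diagonalizes a $4\times4$ matrix. Each polariton is then a combination of four exciton and photon operators. Elistratov and Lozovik [3] obtained this Hopfield–Bogoliubov transformation in closed form, together with coupled Gross-Pitaevskii and Bogoliubov-de Gennes equations. Sarchi and Savona [4] had introduced such coefficients in the Hartree-Fock-Popov approximation. Later work added Hartree-Fock-Bogoliubov corrections [5], Gaussian corrections to the equation of state [6], and the two-body $T$ matrix [7].

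These theories have two limitations. They require weak interaction or low density, and they give no bound on the error. In addition, the four-term form presupposes that the exciton field creates a single mode, whereas in an interacting gas it also creates many-particle states.

Matter has been treated exactly in two other settings. For independent two-level excitons, the small photon mass was recognized as the parameter that controls fluctuations [8]. For an interacting material coupled collectively to one or several cavity modes, saddle-point arguments express the photon propagator through the exact matter response [9]. Our Dyson equation has the same form as in those works. For a planar cavity with interacting excitons, however, one must show that it survives a continuum of photon modes containing a Goldstone mode. One must also control the matter response itself.

Here we do both, with no assumption on the strength of the repulsion. The small parameter is $\alpha=m_{ph}/m_{ex}$, typically $10^{-4}$. A light photon averages over a large area, so its field becomes classical, as in a Kac limit [10]. The excitons remain fully correlated.

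We use the model of Ref. [3], which has no pumping, decay or spin. The phase of the condensate is fixed by a source $J$. The source may vanish with $\alpha$, for example as $\alpha^{1/4}$. We make no claim about the limit $J\to0$ at fixed $\alpha$.

Section II defines the model. In Section III we obtain bounds on correlation functions that hold at any coupling. In Section IV we derive the coupled equations and bound their errors. Section V treats the homogeneous system and contains the main result, the transformation (33)–(36).

## II. Geometry and Hamiltonian

A contact potential in two dimensions needs a cutoff, so we use a periodic square lattice of $L^2$ sites. We set $\hbar$, the lattice constant and $2m_{ex}$ equal to one. With exciton operators $\chi$, photon operators $\psi$ and the lattice Laplacian $\nabla^2$,

$$
\begin{aligned}
H=\sum_x\Big[&\chi^\dagger\big(-\nabla^2+E(x)\big)\chi+\frac{V_0}{2}\chi^\dagger\chi^\dagger\chi\chi+\psi^\dagger\Big(-\frac{\nabla^2}{\alpha}-\mu\Big)\psi\\
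&-g(\psi^\dagger\chi+\chi^\dagger\psi)-J(\chi+\chi^\dagger)\Big].
\end{aligned}\tag{1}
$$

Here $E(x)=E_0+V^{ex}(x)-\mu$, where $E_0\ge0$ is the detuning and $\mu<0$ is the chemical potential. The potential $V^{ex}\ge0$ is arbitrary, and $0<V_0<\infty$. The Rabi splitting is $\Omega=2g$. The sign of $\psi$ is opposite to that in Ref. [3], so that both condensate amplitudes are positive.

We take $0<\alpha,J\le1$ and put

$$
\kappa=\frac{g^2}{|\mu|},\qquad \tilde\alpha=\alpha\ln\frac e\alpha+\frac1{L^2}.\tag{2}
$$

In Sections III and IV, $C$ denotes constants that depend only on $g$, $\mu$, and lower bounds for $V_0$ and the inverse temperature $\beta$. In particular, they are independent of $\alpha$, $L$, $J$ and $V^{ex}$, and they stay bounded as $V_0\to\infty$ or $\beta\to\infty$.

## III. Action and bounds on Green's functions

We replace $J$ by two independent complex sources $\mathbf h=(h,\bar h)$ that depend on $x$ and $\tau$. We also replace $g$ by $g\sqrt\lambda$, with $0\le\lambda\le1$. Integrating out the photons and dividing by their free partition function gives

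$$
Z_\lambda[\mathbf h]=\int D\bar\chi\,D\chi\;\exp\Big[-S_X+\lambda\!\int\!\bar\chi K\chi+\int(h\bar\chi+\bar h\chi)\Big].\tag{3}
$$

Here $S_X$ is the action of the interacting excitons, and $\int$ in the exponent stands for $\sum_x\int_0^\beta d\tau$. The kernel is periodic in time, and for $0<\tau<\beta$ it equals

$$
K(x,\tau)=g^2\sum_{m\ge0}\big[e^{(\tau+m\beta)(\nabla^2/\alpha+\mu)}\big]_{x0}.\tag{4}
$$

It is nonnegative, and $\int K=\kappa$. The inequality $\sin(p/2)\ge p/\pi$ on $[0,\pi]$ gives $[e^{\tau\nabla^2/\alpha}]_{x0}\le\min\{1,\,2/L^2+\pi\alpha/8\tau\}$. Therefore

$$
\int_0^\beta d\tau\,\max_xK(x,\tau)\le C\tilde\alpha .\tag{5}
$$

We write $\boldsymbol\varphi=(\varphi,\bar\varphi)=(\langle\chi\rangle,\langle\bar\chi\rangle)$ and $\mathcal G=\delta\boldsymbol\varphi/\delta\mathbf h$. Thus $\mathcal G$ is the $2\times2$ matrix of connected exciton Green's functions, with the sign opposite to that of Ref. [3]. A subscript $X$ refers to $\lambda=0$, which describes interacting excitons in a classical field.

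Let us show that $Z_\lambda\ne0$ whenever all sources have positive real parts. Divide time into steps $\delta\tau$ and label space-time points by $v$. The Trotter approximation to (3) is

$$
Z=\prod_vQ(\partial_{z_v}\partial_{\bar z_v})\,
\exp\Big[\sum_{v,v'}\bar z_vw_{vv'}z_{v'}+\delta\tau\sum_v(h_v\bar z_v+\bar h_vz_v)\Big]\Big|_{z=\bar z=0}.\tag{6}
$$

The weight $w_{vv'}\ge0$ is the sum of the free one-step exciton propagator and $\lambda\,\delta\tau^2K$. With $q=e^{-V_0\delta\tau}$,

$$
Q(y)=\sum_{n\ge0}q^{n(n-1)/2}\frac{y^n}{n!}=\prod_{j\ge1}(1+c_jy),\qquad c_j>0.\tag{7}
$$

The $n$th term of $Q$ joins $n$ incoming lines to $n$ outgoing lines in all $n!$ ways and supplies the interaction factor. The product formula is Laguerre's theorem [11]: for $0<q<1$, this entire function of order zero has only negative zeros.

Keep finitely many factors in (7). Assign two nodes, "in" and "out", to each pair $(v,j)$, and join them by an edge of weight $1/c_j$. Join every in-node at $v$ to every out-node at $v'$ by an edge of weight $w_{vv'}$. Give the in-nodes and out-nodes the monomer weights $\delta\tau h_v$ and $\delta\tau\bar h_v$.

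In (6), each factor $1+c_j\partial\bar\partial$ is either unused, or each of its two derivatives acts on a source or on a line. Hence (6) equals $\prod_{v,j}c_j$ times the monomer-dimer partition function $Z_\Gamma$ of this graph $\Gamma$. The Heilmann–Lieb theorem [12] states that $Z_\Gamma\neq0$ if the edge weights are nonnegative and all monomer weights $m_a$ have positive real parts. It follows by induction from the identity

$$
\frac{Z_\Gamma}{Z_{\Gamma-a}}=m_a+\sum_bw_{ab}\frac{Z_{\Gamma-a-b}}{Z_{\Gamma-a}},
$$

whose right-hand side has a positive real part.

Let $h_i$ run over all components of $\mathbf h$. As a polynomial in one $h_i$, $Z$ has no roots in the right half-plane, so $\mathrm{Re}\,(\partial_iZ/Z)\ge0$. By the open mapping theorem, $\partial_iZ$ has no zeros in the product of right half-planes unless it vanishes identically. The argument can thus be iterated. The average $W$ of a time-ordered product of $\ell$ exciton fields is therefore a product of $\ell$ holomorphic functions $f$ with $\mathrm{Re}f>0$.

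For any such $f$, the Schwarz–Pick lemma gives $\sum_i\mathrm{Re}\,h_i\,|\partial_if|\le\mathrm{Re}f$. To see this, apply the one-variable lemma along $h_i+2\,\mathrm{Re}\,h_i\;\zeta e^{i\theta_i}/(1-\zeta e^{i\theta_i})$, $|\zeta|<1$, and optimize the phases $\theta_i$.

Hurwitz's theorem allows us to restore all factors in (7) and let $\delta\tau\to0$. We obtain $Z_\lambda\ne0$ and

$$
\int\Big(\mathrm{Re}\,h\,\Big|\frac{\delta W}{\delta h}\Big|+\mathrm{Re}\,\bar h\,\Big|\frac{\delta W}{\delta\bar h}\Big|\Big)\le\ell\,|W| .\tag{8}
$$

For real positive $\mathbf h$ we have $W>0$. Integrating (8) along a straight segment then gives

$$
|W[\mathbf h']|\le2^\ell\,W[\mathbf h]\qquad\text{if }|\mathbf h'-\mathbf h|\le\mathbf h/2\ \text{pointwise}.\tag{9}
$$

Neither bound contains $V_0$.

## IV. Coupled equations for the condensate and its response

Differentiating (3) with respect to $\lambda$ gives an exact flow equation of the Polchinski type [13],

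$$
\partial_\lambda\ln Z=\int\bar\varphi K\varphi+\mathcal E,\qquad
\mathcal E=\int_1\!\int_2K(2,1)\,\frac{\delta\varphi(1)}{\delta h(2)} .\tag{10}
$$

Put $\mathbf K=\mathrm{diag}(K,K^T)$ and $\mathbf r=(\delta\mathcal E/\delta\bar h,\ \delta\mathcal E/\delta h)$. Then $\partial_\lambda\boldsymbol\varphi=\mathcal G\mathbf K\boldsymbol\varphi+\mathbf r$.

We switch the photons off gradually and compensate with a classical field. Set $\lambda=1-s$, and let the source $\mathbf h_s$ and a perturbation $\mathbf w_s$ evolve according to

$$
\frac{d\mathbf h_s}{ds}=\mathbf K\boldsymbol\varphi_s,\quad\mathbf h_0=(J,J);\qquad
\frac{d\mathbf w_s}{ds}=\mathbf K\mathcal G_s\mathbf w_s,\quad\mathbf w_0=\mathbf v.\tag{11}
$$

Here $\boldsymbol\varphi_s$ and $\mathcal G_s$ are evaluated at $(1-s,\mathbf h_s)$, and $\mathbf v(x,\tau)$ is any bounded perturbation. The field $h_s=\bar h_s$ is real and static, and $h_s\ge J$. The chain rule gives $d\mathcal G_s/ds=-\mathcal G_s\mathbf K\mathcal G_s-\delta\mathbf r/\delta\mathbf h$, and

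$$
\frac{d\boldsymbol\varphi_s}{ds}=-\mathbf r,\qquad
\frac{d(\mathcal G_s\mathbf w_s)}{ds}=-\frac{\delta\mathbf r}{\delta\mathbf h}\,\mathbf w_s .\tag{12}
$$

We shall show that both right-hand sides are small.

We begin with the density. Let $N$ be the exciton number and $H_{ph}$ the free photon Hamiltonian. The Rabi term is bounded below by $-H_{ph}/2-2\kappa N$, and $h(\chi+\chi^\dagger)\le h^2+\chi^\dagger\chi$. The Peierls–Bogoliubov inequality gives

$$
e^{\beta\langle N\rangle}\le\frac{\mathrm{Tr}\,e^{-\beta(H-N)}}{\mathrm{Tr}\,e^{-\beta H}},\qquad
\mathrm{Tr}\,e^{-\beta H}\ge\mathrm{Tr}\,e^{-\beta H_{ph}} .
$$

Since $\mathrm{Tr}\,e^{-\beta H_{ph}/2}\le2^{L^2}\mathrm{Tr}\,e^{-\beta H_{ph}}$, it follows that

$$
\frac{\langle N\rangle}{L^2}\le\frac1{L^2}\sum_xh_s^2+\frac1\beta\ln\Big[2\sum_{n\ge0}e^{-\beta[V_0n(n-1)/2-(2\kappa+2)n]}\Big].\tag{13}
$$

Also $\varphi^2\le\langle\chi^\dagger\chi\rangle$, so the root mean square of $\varphi_s$ exceeds that of $h_s$ by at most $C$. By Gronwall's inequality, the solution of (11) exists up to $s=1$, and both root mean squares are bounded by $C$.

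Next we estimate $\mathcal E$ at complex sources with $|\mathbf h'-\mathbf h_s|\le\mathbf h_s/2$. The exact equation of motion is

$$
\big(\partial_\tau-\nabla^2+E(x)-\lambda K\big)\varphi+V_0Y=h,\qquad Y=\langle\chi^\dagger\chi\chi\rangle .\tag{14}
$$

At the static source $\mathbf h_s$, its sum over sites reads

$$
\sum_x\big(E\varphi_s+V_0Y_s\big)=\sum_x\big(h_s+\lambda\kappa\varphi_s\big)\le CL^2,\tag{15}
$$

and every term is nonnegative.

Differentiate (14) with respect to $h(y,\tau')$. This expresses $\partial_\tau\mathcal G_{11}(x,\tau;y,\tau')$ through a delta function and the source derivatives of $\varphi$ and $Y$. We integrate absolute values over both space-time points, using (8) and (9) with $\ell=1,3$ and $\mathrm{Re}\,h'\ge J/2$. The result is

$$
\int\!\!\int|\partial_\tau\mathcal G_{11}|\le\beta L^2+\frac{2\beta}J\sum_x\big[2(8+E+\kappa)\varphi_s+24V_0Y_s\big]\le\frac{C\beta L^2}J .\tag{16}
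$$

The same argument gives $\int\!\!\int|\mathcal G_{11}|\le C\beta L^2/J$. The supremum of a function is at most its mean absolute value plus its total variation. Hence

$$
\sum_{x,y}\int_0^\beta d\tau'\,\sup_\tau|\mathcal G_{11}(x,\tau;y,\tau')|\le\frac{C\beta L^2}{J}.
$$

Combining this with (5), we find

$$
|\mathcal E[\mathbf h']|\le C\beta L^2\,\frac{\tilde\alpha}J .\tag{17}
$$

Let $\|\cdot\|$ denote the space-time average of the absolute value. Since $\mathcal E$ is holomorphic, we may apply Cauchy's estimates to $\mathcal E[\mathbf h_s+\zeta_1\mathbf u+\zeta_2\mathbf w]$, with $|\mathbf u|,|\mathbf w|\le\mathbf h_s$ and $|\zeta_{1,2}|\le1/4$. Optimizing the phase of $\mathbf u$ gives

$$
\|\mathbf r\|+\Big\|\frac{\delta\mathbf r}{\delta\mathbf h}\mathbf w\Big\|\le\frac{C\tilde\alpha}{J^2}\qquad\text{for }|\mathbf w|\le\mathbf h_s .\tag{18}
$$

The solution $\mathbf w_s$ of (11) satisfies this condition if $|\mathbf v|\le J$. Indeed, (8) shows that $|\mathbf w|\le\mathbf h_s$ implies $|\mathbf K\mathcal G_s\mathbf w|\le\mathbf K\boldsymbol\varphi_s=d\mathbf h_s/ds$. The bound $|\mathbf w_s|\le\mathbf h_s$ therefore holds for every Picard iterate.

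We now integrate (12), insert the result into (11), and put $h=h_1$ and $\mathbf w=\mathbf w_1$. This proves the following statement about the exact $\varphi$ and $\mathcal G$ of the Hamiltonian (1).

*There is a static field $h(x)\ge J$, and for every bounded $\mathbf v$ there is a $\mathbf w$, such that*

$$
\|\varphi-\varphi_X[h]\|+\|h-J-K\varphi\|\le\frac{C\tilde\alpha}{J^2},\tag{19}
$$

$$
\|\mathcal G\mathbf v-\mathcal G_X[h]\,\mathbf w\|+\|\mathbf w-\mathbf v-\mathbf K\mathcal G\mathbf v\|\le\frac{C\tilde\alpha}{J^3}\,\sup|\mathbf v| .\tag{20}
$$

Since $K\varphi=g\langle\psi\rangle$, Eq. (19) bounds the residuals of the coupled equations

$$
\chi_0=\varphi_X[h],\qquad h=J+g\psi_0,\qquad\Big(-\frac{\nabla^2}{2m_{ph}}-\mu\Big)\psi_0=g\chi_0 .\tag{21}
$$

Equation (20) does the same for their time-dependent linearization. If $\varphi_X$ is replaced by the solution of the classical equation $(\partial_\tau-\nabla^2+E+V_0\bar\varphi\varphi)\varphi=h$, these become the Gross-Pitaevskii and Bogoliubov-de Gennes equations of Ref. [3]. No smoothness of $V^{ex}$ has been used.

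## V. Noncondensate particles

From now on $V^{ex}=0$, so that $E=E_0-\mu>0$. The temperature is zero unless stated otherwise. Constants may now depend on all the fixed parameters $g$, $\mu$, $E_0$ and $V_0$.

### A. Excitons in a uniform field

We first need the decay of $\mathcal G_X$ in a uniform field $h=\bar h$. We prove it for small $h$ and extend it by analyticity, following the method developed for spin systems in Ref. [14].

Replace the trace by the vacuum-to-vacuum amplitude on $[-\beta/2,\beta/2]$. Section III applies without change. For $h>0$ the ground state is unique and positive by the Perron–Frobenius theorem, so the limit $\beta\to\infty$ gives ground-state averages.

This amplitude is the partition function of a gas of open world lines $\omega$. A line of duration $t$ is a random walk with jump rate 4, and its measure $d\sigma$ carries the factor $h^2e^{-Et}$. Two lines interact through $1+\zeta=e^{-V_0t_{12}}$, where $t_{12}$ is the time they spend on the same site.

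We use Theorem 1 of Ref. [15]. Suppose that $|1+\zeta|\le1$, and that a function $a\ge0$ satisfies $\int d|\sigma|\,e^a<\infty$ and

$$
\int d|\sigma|(\omega')\,|\zeta(\omega,\omega')|\,e^{a(\omega')}\le a(\omega).
$$

Then the cluster series for $\ln Z$ converges absolutely, and the clusters attached to a given line $\omega$ have total absolute weight at most $e^{a(\omega)}$.

Define the size of a line as $s=1+t+(\text{number of jumps})$. A line consists of at most $s$ pieces, each of which stays on one site for at most unit time. The translations of $\omega'$ that meet $\omega$ therefore have measure at most $2s(\omega)s(\omega')$. Since $E>0$ and the number of jumps is Poissonian, $\int dt\,e^{-Et}\langle s\,e^{3\gamma_0s}\rangle$ is finite for small $\gamma_0>0$.

It follows that the criterion holds with $a=\gamma_0s$ in a disk $|h|<h_c$, even after the weights are multiplied by $e^{2\gamma_0s}$. The disk does not depend on $L$ or $\beta$. A cluster contributing to $\mathcal G_X(x,\tau)$ has total size at least $|x|+|\tau|$. One factor $e^{\gamma_0s}$ absorbs the number of line ends, and the other gives

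$$
\int_{|x|+|\tau|>R}|\mathcal G_X(x,\tau)|\le Ce^{-\gamma R}\tag{22}
$$

in this disk, with $\gamma=\gamma_0$.

By (8), $|\partial_h\ln\varphi_X|\le1/\mathrm{Re}\,h$, and each row of $\mathcal G_X$ has absolute integral at most $|\varphi_X|/\mathrm{Re}\,h$. Both $\varphi_X$ and $\int|\mathcal G_X|$ are therefore bounded on compact subsets of $\mathrm{Re}\,h>0$, uniformly in $L$ and $\beta$.

Now map this half-plane onto a disk, sending $h_c/2$ to the center. Apply Hadamard's three-circle theorem to $\int u\,\mathcal G_X$, where $|u|\le1$ and $u$ vanishes for $|x|+|\tau|\le R$. This extends (22), with a smaller $\gamma>0$, to every compact set of $h>0$. The limits $\beta,L\to\infty$ exist term by term for $|h|<h_c$, and hence for all $h>0$ by Vitali's theorem. All these statements are locally uniform in $h$ and $\mu$.

Let $\hat\chi=L^{-1}\sum_x\chi_x$, and let $|n\rangle$ be real excited states of the exciton gas with excitation energies $\omega_n$. Put $u_n=\langle0|\hat\chi|n\rangle$ and $v_n=\langle n|\hat\chi|0\rangle$. At zero momentum and frequency $z$, $\mathcal G_X$ equals

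$$
X(z)=\sum_n\left[\frac1{\omega_n-z}\begin{pmatrix}u_n^2&u_nv_n\\u_nv_n&v_n^2\end{pmatrix}+\frac1{\omega_n+z}\begin{pmatrix}v_n^2&u_nv_n\\u_nv_n&u_n^2\end{pmatrix}\right].\tag{23}
$$

By (22), only $\omega_n\ge\gamma$ contribute. Let $\rho$ be the exciton density. The sum rule $\sum_n\omega_n(u_n^2+v_n^2)=E+2V_0\rho$ prevents weight from escaping to infinity. Thus (23) persists as $L\to\infty$, with $\sum_n$ including an integral over the continuum. Below, $X$ denotes this limit, and $\Delta>0$ is the lower edge of its spectrum.

The function $X$ can be computed by a convergent series at any density. At imaginary $z$ it is even in $h$, and so it is analytic in $h^2$ outside the cut $(-\infty,-h_c^2]$. Its expansion in the variable $(\sqrt{h^2+h_c^2}-h_c)/(\sqrt{h^2+h_c^2}+h_c)$ therefore converges for all $h>0$. The $m$th coefficient involves at most $m+1$ world lines.

Commuting the exciton Hamiltonian with $N$ gives $\langle0|N|n\rangle=hL(u_n-v_n)/\omega_n$. We insert this into $\langle[\hat\chi-\hat\chi^\dagger,N]\rangle=2L\varphi_X$ and into second-order perturbation theory in $h$ and $\mu$. The result is

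$$
\begin{aligned}
\sum_n\frac{(u_n-v_n)^2}{\omega_n}&=\frac{\varphi_X}h,&\quad
\sum_n\frac{(u_n+v_n)^2}{\omega_n}&=\partial_h\varphi_X,\\
\sum_n\frac{u_n^2-v_n^2}{\omega_n^2}&=\frac{\partial_\mu\varphi_X}h,&
\sum_n\frac{(u_n-v_n)^2}{\omega_n^3}&=\frac{\partial_\mu\rho}{2h^2},
\end{aligned}\tag{24}
$$

together with $\partial_h\rho=2\partial_\mu\varphi_X$. The convergence is locally uniform, so these identities also hold for $L=\infty$.

The ground-state energy is at most that of the vacuum. Hence $V_0(\rho^2-\rho)/2\le2h\varphi_X\le2h\sqrt\rho$, and $\varphi_X=O(h^{1/3})$ for large $h$. Thus $\varphi_X$ maps the right half-plane into itself and is not linear. The Schwarz–Pick lemma gives the strict inequality

$$
\partial_h\varphi_X<\varphi_X/h .\tag{25}
$$

Consequently $\varphi_X/h$ decreases strictly from $1/E$ to $0$. At $J=0$, Eqs. (21) reduce to $h=\kappa\varphi_X(h)$. This equation has exactly one positive root $h_*$ when $\kappa>E$, that is, when

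$$
\tfrac12\Big(E_0-\sqrt{E_0^2+\Omega^2}\Big)<\mu<0 .\tag{26}
$$

We assume (26) and put $\chi_0=\varphi_X(h_*)$ and $\psi_0=h_*/g=g\chi_0/|\mu|$.

We shall also need the sign of $X_{12}$. By (24), $\int(\mathcal G_{X,11}-\mathcal G_{X,12})=\varphi_X/h$. By (8), $\int(|\mathcal G_{X,11}|+|\mathcal G_{X,12}|)\le\varphi_X/h$. Hence $\mathcal G_{X,12}\le0$ pointwise. For real $|\omega|<\Delta$ this gives

$$
X_{12}(\omega)=\int\cosh(\omega\tau)\,\mathcal G_{X,12}\le X_{12}(0)=\tfrac12\big(\partial_h\varphi_X-\varphi_X/h\big)<0.\tag{27}
$$

### B. Matrix Green's function

Let $\varepsilon^{ph}_{\mathbf p}>0$ be the photon kinetic energy. Put $E^{ph}_{\mathbf p}=\varepsilon^{ph}_{\mathbf p}-\mu$ and $D(z)=(E^{ph}_{\mathbf p}-z\sigma_3)^{-1}$. In Fourier space $\mathbf K=g^2D$.

Suppose that $\tilde\alpha/J^3$ is small. Equation (19) gives

$$
h-\kappa\varphi_X(h)=J+O(\tilde\alpha/J^2)>0 .
$$

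By (8), the maximal row sum of $|g^2\mathcal G_XD|$ at imaginary frequency is then less than $|\mu|/E^{ph}_{\mathbf p}<1$. If $\mathbf v$ in (20) is a plane wave, so is $\mathbf w$, and we can solve for $\mathcal G$:

$$
\mathcal G=(1-g^2\mathcal G_XD)^{-1}\mathcal G_X+O\!\left(\frac{\tilde\alpha}{J^3}\,\frac{E^{ph}_{\mathbf p}}{\varepsilon^{ph}_{\mathbf p}}\right).\tag{28}
$$

This estimate is uniform in the Matsubara frequency and also holds at nonzero temperature.

At zero temperature we now take the limit

$$
\alpha\to0,\quad L\to\infty,\quad J\to0,\quad\tilde\alpha/J^3\to0,\quad\varepsilon^{ph}_{\mathbf p}\to\text{const}>0 .\tag{29}
$$

For example, one may let $L\to\infty$ first and set $J=\alpha^{1/4}$.

The field $h$ is bounded, and $h-\kappa\varphi_X(h)$ is positive and tends to zero. The strict monotonicity of $\varphi_X/h$ then forces $h\to h_*$. Also $\mathbf p=O(\sqrt\alpha)$, so (22) gives $\mathcal G_X(\mathbf p,i\omega)\to X(i\omega)$, evaluated at $h_*$.

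The photon integral is Gaussian, so $G_{\psi\psi}=D+g^2D\mathcal GD$ and $G_{\chi\psi}=g\mathcal GD$ exactly. The $4\times4$ Green's function of the operators $A=(\chi_{\mathbf p},\chi^\dagger_{-\mathbf p},\psi_{\mathbf p},\psi^\dagger_{-\mathbf p})$ therefore converges at imaginary frequencies to

$$
\mathbf G=\begin{pmatrix}X+g^2XM^{-1}X&gXM^{-1}\\gM^{-1}X&M^{-1}\end{pmatrix},\qquad
M(z)=E^{ph}_{\mathbf p}-z\sigma_3-g^2X(z).\tag{30}
$$

This also controls the real-frequency spectrum. Before the limit, the Lehmann representation reads

$$
\mathbf G(z)=\mathbf G(0)+z\int\frac{d\Sigma(\omega)}{\omega-z},
$$

where $\Sigma$ is a positive matrix measure of total mass $\mathbf G(0)$. The spectral weight is $|\omega|\,d\Sigma$. The diagonal second moments of $\Sigma$ are double commutators. They equal $E^{ph}_{\mathbf p}$ for photons and $\varepsilon^{ex}_{\mathbf p}+E+2V_0\langle N\rangle/L^2$ for excitons, where $\varepsilon^{ex}_{\mathbf p}$ is the exciton kinetic energy. Both are bounded.

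Convergence of the Stieltjes transforms therefore implies that *the spectral weights of the interacting system converge weakly to those of (30)*. Their total masses converge as well.

### C. Spectrum

For real $|\omega|<\Delta$, the larger eigenvalue of $\omega\sigma_3+g^2X(\omega)$ is

$$
\begin{gathered}
\Lambda(\omega)=\frac{g^2}2(X_{11}+X_{22})+R,\\
R=\sqrt{d^2+g^4X_{12}^2},\qquad d=\omega+\frac{g^2}2(X_{11}-X_{22}).
\end{gathered}
$$

By (27), this eigenvalue is simple. It is even in $\omega$, and $\Lambda(0)=g^2\chi_0/h_*=|\mu|$. By (23), it is a maximum of quadratic forms that are convex in $\omega$, so it is convex. The trial vector $(1,-1)/\sqrt2$ gives

$$
\Lambda(\omega)\ge g^2\sum_n\frac{(u_n-v_n)^2\,\omega_n}{\omega_n^2-\omega^2}>|\mu|\qquad(\omega\ne0).
$$

Hence $\Lambda'>0$ on $(0,\Delta)$, and the equation

$$
\varepsilon^{ph}_{\mathbf p}=\Lambda\big(\omega^{(L)}_{\mathbf p}\big)-|\mu|\tag{31}
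$$

has a unique solution in $(0,\Delta)$ whenever $0<\varepsilon^{ph}_{\mathbf p}<\Lambda(\Delta-0)-|\mu|$. This interval is never empty. It is the whole half-line if $X$ has a pole at $\Delta$.

The matrix $M(\omega)$ is positive for $|\omega|<\omega^{(L)}_{\mathbf p}$, and one of its eigenvalues has a simple zero at $\omega^{(L)}_{\mathbf p}$. Thus (31) is the lowest excitation in (30), and it is an isolated pole. This is the undamped lower polariton.

To find its behavior at small momenta, we use the basis $(1,\pm1)/\sqrt2$ and the identities (24). Put

$$
S=|\mu|-g^2\partial_h\varphi_X,\qquad B=1+g\,\partial_\mu\varphi_X/\psi_0 .
$$

By (25), $S>0$. In this basis,

$$
\omega\sigma_3+g^2X=\begin{pmatrix}|\mu|-S+O(\omega^2)&B\omega+O(\omega^3)\\B\omega+O(\omega^3)&|\mu|+\omega^2\partial_\mu\rho/2\psi_0^2+O(\omega^4)\end{pmatrix},
$$

so that

$$
\Lambda=|\mu|+\omega^2\Big(\frac{\partial_\mu\rho}{2\psi_0^2}+\frac{B^2}S\Big)+O(\omega^4).
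$$

Differentiating $|\mu|\psi_0=g\varphi_X(g\psi_0,\mu)$ gives $d\psi_0/d\mu=\psi_0B/S$. For $n=\rho+\psi_0^2$ this yields $dn/d\mu=\partial_\mu\rho+2\psi_0^2B^2/S$. The bracket above is therefore $(dn/d\mu)/2\psi_0^2$, and (31) becomes

$$
\omega^{(L)}_{\mathbf p}\simeq v_sp,\qquad v_s^2=\frac{\psi_0^2}{m_{ph}}\,\frac{d\mu}{dn}.\tag{32}
$$

This has the hydrodynamic form, with the whole stiffness carried by the photon condensate.

The quantity $n$ is the true limiting density. Along (11), $d\ln Z/ds=\int\bar\varphi K\varphi-\mathcal E$. By (17) and (18), the pressure therefore tends to $\mathcal P_X(g\psi_0,\mu)+\mu\psi_0^2$, where $\mathcal P_X$ is the pressure of the exciton gas. This expression is stationary in $\psi_0$, so its derivative in $\mu$ is $n$. The pressure is convex in $\mu$, and hence its derivative converges too.

### D. Polariton basis

Let $e$ be the unit eigenvector belonging to $\Lambda$. Near the pole, $M^{-1}\simeq ee^T/[\Lambda'\,(\omega^{(L)}_{\mathbf p}-z)]$. The weight of this pole in (30) is therefore the rank-one matrix formed from the vector $(\eta_\chi,\nu_\chi,\eta_\psi,\nu_\psi)$, where

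$$
\eta_\psi=\sqrt{\frac{R+d}{2R\Lambda'}},\qquad\nu_\psi=-\sqrt{\frac{R-d}{2R\Lambda'}},\tag{33}
$$

$$
\eta_\chi=\frac{E^{ph}_{\mathbf p}-\omega}g\,\eta_\psi,\qquad\nu_\chi=\frac{E^{ph}_{\mathbf p}+\omega}g\,\nu_\psi .\tag{34}
$$

All functions are evaluated at $\omega=\omega^{(L)}_{\mathbf p}$.

These numbers have a direct meaning for the Hamiltonian (1). Project the four vectors $A_a^\dagger|0\rangle$ onto a small interval of excitation energies around $\omega^{(L)}_{\mathbf p}$. By Section V B, their Gram matrix tends to this rank-one matrix, and their energy spread tends to zero. Let $|\mathbf p\rangle$ be the normalized projection of $\psi^\dagger_{\mathbf p}|0\rangle$, and let $E_{gs}$ be the ground-state energy. We have proved the following.

*For every $V_0>0$, every $\mu$ in the interval (26), and every momentum for which (31) has a solution, the limit (29) gives*

$$
\big(H-E_{gs}-\omega^{(L)}_{\mathbf p}\big)|\mathbf p\rangle\to0\ \text{ in norm},\qquad
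\langle0|A|\mathbf p\rangle\to(\eta_\chi,\nu_\chi,\eta_\psi,\nu_\psi).
$$

To write the transformation itself, assign a boson $b_{n\mathbf p}$ to each term of (23), and put $\chi_{\mathbf p}=\sum_n(u_nb_{n\mathbf p}+v_nb^\dagger_{n,-\mathbf p})$. Then (30) is precisely the Green's function of

$$
H_2=\sum_{\mathbf p}\Big[E^{ph}_{\mathbf p}\psi^\dagger_{\mathbf p}\psi_{\mathbf p}+\sum_n\omega_nb^\dagger_{n\mathbf p}b_{n\mathbf p}-g\big(\psi^\dagger_{\mathbf p}\chi_{\mathbf p}+\chi^\dagger_{\mathbf p}\psi_{\mathbf p}\big)\Big].
$$

The solution of $[P,H_2]=\omega P$ is

$$
\begin{gathered}
P^{(L)}_{\mathbf p}=\eta_\psi\psi_{\mathbf p}-\nu_\psi\psi^\dagger_{-\mathbf p}+\sum_n\big(\eta_nb_{n\mathbf p}-\nu_nb^\dagger_{n,-\mathbf p}\big),\\
\eta_n=g\,\frac{u_n\eta_\psi+v_n\nu_\psi}{\omega_n-\omega},\qquad
\nu_n=g\,\frac{v_n\eta_\psi+u_n\nu_\psi}{\omega_n+\omega}.
\end{gathered}\tag{35}
$$

The Hellmann–Feynman identity $\Lambda'=e^T(\sigma_3+g^2X')e$ is equivalent to

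$$
[P^{(L)}_{\mathbf p},P^{(L)\dagger}_{\mathbf p}]=\eta_\psi^2-\nu_\psi^2+\sum_n(\eta_n^2-\nu_n^2)=1 .\tag{36}
$$

The transformation is thus canonical in the space of all collective exciton modes. This structure is familiar from the diagonalization of absorbing dielectrics [16].

Equation (30) describes the upper polariton as well. If it is a simple zero of $\det M$ outside the spectrum $\{\omega_n\}$, then (34)–(36) apply with $(\eta_\psi,\nu_\psi)$ the null vector of $M$. If it falls in the exciton continuum, its line shape is $\pi^{-1}\mathrm{Im}\,\mathbf G(\omega+i0)$.

At small $\omega$, the eigenvector in the basis $(1,\pm1)/\sqrt2$ is $(B\omega/S,\,1)+O(\omega^2)$. Equations (33) and (34) then take the Gavoret–Nozières form [17] for each component:

$$
\eta_\psi,\nu_\psi=\frac{\pm\psi_0+\omega\,d\psi_0/d\mu+O(\omega^2)}{\sqrt{2\omega\,dn/d\mu}},\qquad
\eta_\chi,\nu_\chi=\frac{\pm\chi_0+\omega\,d\chi_0/d\mu+O(\omega^2)}{\sqrt{2\omega\,dn/d\mu}} .\tag{37}
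$$

In particular,

$$
\lim_{\varepsilon^{ph}_{\mathbf p}\to0}\big(\eta_\chi^2+\eta_\psi^2-\nu_\chi^2-\nu_\psi^2\big)=1-\frac{d(\rho-\chi_0^2)}{dn}.\tag{38}
$$

Any four-term canonical transformation [3,4] requires the left-hand side to equal one. Such a transformation therefore cannot be exact wherever the depletion $\rho-\chi_0^2$ changes with the density.

Let us consider two limiting cases, writing $n_0=\chi_0^2$. If (23) is approximated by a single Bogoliubov mode, then $X^{-1}=E+2V_0n_0-z\sigma_3+V_0n_0\sigma_1$. The inverse of (30) becomes the matrix of Ref. [3] at $\alpha=0$, and we recover the spectrum and coefficients found there.

At low density and arbitrary $V_0$, the clusters of two world lines give the ladder sum

$$
T(z)^{-1}=\frac1{V_0}+\int\frac{d^2q}{(2\pi)^2}\,\frac1{2E+2\varepsilon^{ex}_{\mathbf q}-z},
$$

where the integral is over the Brillouin zone. Their contribution to $\ln Z$ is $-\frac12\int\bar\varphi^2T\varphi^2$, with $\varphi$ and $\bar\varphi$ the free responses to the sources. Differentiating, we find for small $|z|$

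$$
X^{-1}=\begin{pmatrix}E-z+2n_0T(z)&n_0T(0)\\n_0T(0)&E+z+2n_0T(-z)\end{pmatrix}+O(n_0^2).
$$

The condensate equation becomes $E+n_0T(0)=\kappa+O(n_0^2)$. To leading order in $n_0$,

$$
v_s^2=\frac{\Omega^2}{E_0^2+\Omega^2}\,\frac{T(0)\,n_0}{4m_{ph}},\qquad
\rho-n_0=\int\frac{d^2q}{(2\pi)^2}\,\frac{n_0^2\,T(0)^2}{(2E+2\varepsilon^{ex}_{\mathbf q})^2}.\tag{39}
$$

The first formula is that of Ref. [3] with $V_0$ replaced by the $T$ matrix, in agreement with Refs. [6,7]. The second shows that (38) falls below one at first order in $n_0$. No renormalization of the coupling constant in a four-term transformation can reproduce this.

### E. Occupation numbers

The ground-state occupation numbers are the total spectral weights at negative frequencies. By Section V B, they converge in the limit (29) to

$$
\begin{aligned}
n^{ph}_{\mathbf p}&=\int\frac{d\omega}{2\pi}\big[M^{-1}-D\big]_{11}(i\omega),\\
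n^{ex}_{\mathbf p}&=\sum_nv_n^2+g^2\int\frac{d\omega}{2\pi}\big[XM^{-1}X\big]_{11}(i\omega).
\end{aligned}\tag{40}
$$

The lower branch contributes $\nu_\psi^2$ and $\nu_\chi^2$. Since $S>0$, the rest of the spectrum stays away from zero as $\varepsilon^{ph}_{\mathbf p}\to0$. The double-commutator sum rules then bound its weight. From (32) and (37), the leading terms at small momenta are

$$
n^{ph}_{\mathbf p}\simeq\frac{m_{ph}v_s}{2p},\qquad n^{ex}_{\mathbf p}\simeq\frac{4\mu^2}{\Omega^2}\,\frac{m_{ph}v_s}{2p},\tag{41}
$$

for any strength of the repulsion.

## VI. Conclusions

The main result is the transformation (33)–(36) to the polariton basis. It is exact in the light-photon limit (29), for every contact repulsion and every condensate density. The many-body input is the zero-momentum response $X(z)$ of excitons in a classical field, which is determined by a convergent series. The Hopfield–Bogoliubov transformation corresponds to keeping one mode in $X$, and Eq. (38) measures what this omits. For trapped systems and nonzero temperatures, Eqs. (19) and (20) bound the errors of the corresponding coupled equations.

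Some questions remain open. The source must be large compared with $\tilde\alpha^{1/3}$. We have not evaluated the constants $C$ or the gap $\Delta$, so we claim no numerical accuracy at a given $\alpha$. We have not shown that the lower branch remains an isolated pole at all momenta. Finally, the factorization (7) relies on the contact form of the repulsion, and interactions of finite range would need another argument.
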